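# Trees Are Not Needed: Deterministic Online Bipartite Matching with Noncrossing Delays on General Metrics

Claude

*Autonomous unpublished manuscript*

## Abstract

In online bipartite matching with delays, positive and negative requests arrive in a metric space, and an algorithm pays for the distance between the requests it matches and for their waiting. A randomized $O(\log n)$-competitive algorithm for $n$-point metrics has been known since 2016. Deterministic guarantees, however, have either grown with the number $m$ of requests or been at least linear in $n$, even on a line. Azar and Jacob-Fanani asked whether a deterministic ratio sublinear in $n$ is possible.

We give a deterministic $O(\log n)$-competitive algorithm for every $n$-point metric. The algorithm is non-clairvoyant and handles all noncrossing delay functions, a class that contains linear and identical concave delays. Its ratio is also $O(\log m)$ and $O(\log\Delta)$, where $\Delta$ is the aspect ratio, and these two bounds hold even if the metric is not known in advance. We complement this with an $\Omega(\log\Delta/\log\log\Delta)$ lower bound for randomized algorithms and linear delays.

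## 1 Introduction

In online optimization with delays, a request need not be served on arrival. The algorithm may wait for a cheaper way to serve it, and pays for the wait. The first polylogarithmic algorithms in this area embedded the metric into a random tree. For network design and for online service, deterministic algorithms with a logarithmic dependence on the size of the metric were found later [8, 23].

Bipartite matching has resisted this second step. Kuo [18] recently obtained a deterministic $O(\log m)$-competitive algorithm for linear delays. But consider a ride-hailing service with a fixed set of pickup zones: there $n$ is fixed, while $m$ grows for as long as the service runs. In terms of $n$, the known deterministic algorithms give only $O(n)$ even on a line, as Kuo notes.

**Problem Definition:** Requests arrive over time in a metric space $(X,d)$. A request $q$ has a location $\ell(q)$, an arrival time $a(q)$, a sign, and a nondecreasing delay function $f_q$. Half of the $m$ requests are positive and half are negative. Matching pending requests $p,q$ of opposite signs at time $t$ costs

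$$d(\ell(p),\ell(q))+f_p(t)+f_q(t).$$

All requests must be matched, at minimum total cost. Delays are *linear* if $f_q(t)=t-a(q)$.

**Previous setting:** Each known logarithmic upper bound for this problem has one of two limitations.

1. The $O(\log n)$ bounds for linear delays [3, 4] and identical concave delays [7] need randomization.
2. The deterministic $O(\log m)$ bound [18] depends on the length of the input and is for linear delays.

Azar and Jacob-Fanani [6] asked for a deterministic ratio sublinear in $n$. Azar, Ren and Vainstein [7] raised the question of deterministic algorithms for concave delays.

**Our setting:** We remove both limitations. We also allow the *noncrossing* delays of Azar, Gan, Lewkowicz, Sun and Umboh [5], who studied the non-bipartite problem. Here each request has its own delay function. An older request has always paid at least as much as a younger one, but it is currently paying at no higher a rate. The algorithm is *non-clairvoyant*: it never sees the future of a delay function.

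**Our Contributions:** Inside asymptotic notation, logarithms are taken to be at least 1.

**Theorem 1.1.** *Bipartite matching with noncrossing delays has a deterministic non-clairvoyant algorithm that is $O(\log\min\{n,m,\Delta\})$-competitive when the metric is given in advance. If distances are revealed only between the locations of requests that have arrived, the ratio is $O(\log\min\{m,\Delta\})$.*

This answers both questions for the bipartite problem. The first statement matches the randomized bounds of [3, 4, 7] without randomness. The second extends Kuo's bound from linear to noncrossing delays.

The dependence on $\Delta$ is optimal up to a factor $O(\log\log\Delta)$.

**Theorem 1.2.** *For every integer $r\ge2$ there is a metric with aspect ratio $r^r+1$ on which no randomized algorithm is better than $r/5$-competitive, even with linear delays and an oblivious adversary.*

The previous lower bound, from [3], is $\Omega(\sqrt{\log\Delta/\log\log\Delta})$ in terms of $\Delta$. Theorem 1.2 is proved in Appendix A. In terms of $n$ we do not improve the lower bound $\Omega(\sqrt{\log n/\log\log n})$ of [3], so a gap remains in that parameter.

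### 1.1 Our Techniques

We start from the *pseudo-reduction* of [5]. There, a single-location algorithm runs at each vertex of a random tree. Its input is a virtual instance, consisting of the requests whose delay has grown enough for them to be promoted to that vertex. Its cost is compared with an optimum for the original, unfiltered requests. We keep the virtual instances, promotion by accumulated delay, and the comparison with the original requests. We also use the single-location algorithm of [5] as a subroutine. What must change is the rule that decides where a request is promoted.

**First attempt.** One could fix a tree and promote along its edges. But every tree that dominates the $n$-cycle stretches some edge by $\Omega(n)$ [20], and an adversary who knows the tree can send its pairs there.

**Second attempt.** One could let each distance scale match nearby survivors greedily. Then mistakes compound from scale to scale, as they do for the offline greedy algorithm [22]. Raghvendra [21] avoids this by remembering earlier edges and refunding part of their price when they are undone, and Kuo [18] applies this idea to delays. The resulting analysis charges an optimal edge once at every scale. Waiting times create arbitrarily many scales even at one location, so the bound is not a function of $n$.

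**Evicting each location at one scale.** We give every location a single *rank*, its highest level in a hierarchy of nets. Requests that accumulate at a location of rank $k$ are left to its single-location algorithm until their delay is about $2^k$. Then they are evicted in a batch: each is cancelled against an opposite request or promoted to a location of higher rank.

We do not know how the optimum treats the batch. As with the partition-based potential of [5], we therefore minimize over all possibilities, and let the optimum supply one candidate in the analysis. The quantity minimized is Raghvendra's net cost. The candidate follows alternating paths towards the optimum, as in Kuo's analysis.

**Sheltering the optimum.** Our candidate abandons a path as soon as it comes close to a location of higher rank. An optimal edge near such a location is thus not charged at this scale. If the nets are built by always keeping the heavier point, each location lacks this protection at only $O(\log n)$ scales. This is the union-by-size principle. It plays the role that height reduction [9] plays in the randomized algorithms.

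### 1.2 Related Work

Matching with delays was introduced by Emek, Kutten and Wattenhofer [14], and its bipartite version in [3, 4]. Those two papers also give deterministic $O(h)$-competitive algorithms on trees of height $h$. For the non-bipartite problem, the randomized ratio is $O(\log n)$ [4] and $\Omega(\log n/\log\log n)$ [3].

Deterministic algorithms on general metrics first had ratios polynomial in $m$ [6, 10, 11]. Dufay and Wattenhofer [13] reached $O(\log^5m)$ for the non-bipartite problem. Ahmadian et al. [2] improved this to $O(\log m)$, also for concave delays, and left the bipartite case open. Kuo [18] proved $O(\log m)$ for both versions with linear delays. The two-point metric is studied in [15], and convex, set and size-based delays in [12, 16, 19].

For noncrossing delays, [5] gives a constant ratio at one location and a randomized $O(\log n\log\Delta+\log^2\Delta)$ ratio in general, both for the non-bipartite problem.

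**Paper Organization:** Section 2 turns delays into a metric on time and builds the nets. Section 3 gives the pseudo-reduction. Section 4 describes the evictions, and Section 5 analyzes them and proves Theorem 1.1. Section 6 lists open problems.

## 2 Preliminaries

### 2.1 Problem Definition and Notation

The first request arrives at time 0. We set $f_q(t)=0$ for $t\le a(q)$. Delay functions are nondecreasing, absolutely continuous and unbounded. Unboundedness is also used in [2, 5] to ensure termination. At time $t$, the algorithm knows the delay functions and their rates up to time $t$.

**Definition 2.1 (Noncrossing delays [5]).** Delays are *noncrossing* if, whenever $a(p)\le a(q)$, the function $f_p-f_q$ is nonnegative and nonincreasing on $[a(q),\infty)$.

We write $\mathsf{ALG}$ and $\mathsf{OPT}$ for the costs of our algorithm and of an optimal solution.

### 2.2 Delay as a Metric on Time

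Define

$$\tau(s,t)=\max_q|f_q(t)-f_q(s)|.$$

This is a continuous pseudometric. It is *monotone*: shrinking the interval between $s$ and $t$ cannot increase it. Its value is known once both times have passed.

**Lemma 2.2.**

1. *$\tau(a(q),t)=f_q(t)$ for every request $q$ and every $t\ge a(q)$.*
2. *If $s\le s'\le t\le t'$, then $\tau(s,t')+\tau(s',t)\le\tau(s,t)+\tau(s',t')$.*

*Proof.* Let $s\le t$. Among the requests that have arrived by time $s$, a latest one has the largest increment on $[s,t]$. Among the others, an earliest one has the largest increment. So one of these two attains $\tau(s,t)$. If $s=a(q)$, the first increment is $f_q(t)$ and the second is no larger. This proves (1).

For (2), let $q$ attain $\tau(s,t')$. Let $q'$ attain $\tau(s',t)$, chosen as above and with $a(q')\le t$. This is possible because a request arriving after $t$ has increment zero.

If $a(q)\le a(q')$, then $f_q(t')-f_q(t)\le f_{q'}(t')-f_{q'}(t)$. Hence the left side of (2) is at most

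$$(f_q(t)-f_q(s))+(f_{q'}(t')-f_{q'}(s')).$$

Otherwise $q$ arrives after $s'$, so $f_q(s)=f_q(s')=0$. The left side is then at most

$$(f_{q'}(t)-f_{q'}(s))+(f_q(t')-f_q(s')).$$

Both expressions are at most $\tau(s,t)+\tau(s',t')$. ∎

By monotonicity and (2), the functions $\tau(s,\cdot)$ are noncrossing. We can therefore create a new request at any time $s$ and give it the delay function $\tau(s,\cdot)$.

A *space-time point* $(x,s)$ has a location $x$ and a *stamp* $s$. Its *age* at time $t\ge s$ is $\tau(s,t)$. Request $q$ sits at $(\ell(q),a(q))$. An *arc* from $u=(x,s)$ to $v=(y,s')$ has length $d(x,y)+\tau(s,s')$, and its *boundary* is the formal sum $[u]-[v]$. For a multiset $F$ of arcs, $|F|$ denotes the total length and $\partial F$ the sum of the boundaries.

An optimal solution matches each pair when its later member arrives. Let $G$ be its set of pairs, directed from positive to negative. By Lemma 2.2(1), $|G|=\mathsf{OPT}$. We will repeatedly use the standard decomposition of an integral flow.

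**Observation 2.3.** *Suppose that the signed sum of a multiset of signed points equals $\partial F$. Then its positive points can be paired with its negative points by arc-disjoint directed walks in $F$, possibly empty. In particular, the points have a perfect matching of length at most $|F|$.*

### 2.3 Hierarchies of Nets

**Definition 2.4 (Hierarchy).** A *hierarchy* gives one location, the *root*, the rank $\infty$, and gives every other location an integer rank. Let $N_k$ be the set of locations of rank at least $k$. We require:

- **(H1)** Distinct locations in $N_k$ are at distance at least $2^k$.
- **(H2)** Each location of finite rank $k$ has a *parent* in $N_{k+1}$ at distance less than $2^{k+1}$.

Let $\mathrm{anc}_k(z)$ be the first location in $N_k$ reached by following parents from $z$. Ranks increase along the way, so

$$d(z,\mathrm{anc}_k(z))<2^{k+1}.\tag{1}$$

For every finite rank $k$ that occurs, the minimum distance is less than $2^{k+1}$ and the diameter is at least $2^k$. So at most $\log_2\Delta+2$ finite ranks occur.

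**Definition 2.5 (Shelter).** A location $z$ is *sheltered at level $k$* if $d(z,N_{k+1})\le2^{k-2}$.

**Lemma 2.6.** *A hierarchy can be built online as locations appear, without changing earlier ranks. If $X$ is known in advance, there is a hierarchy in which each location is unsheltered at no more than $4\log_2n$ levels.*

*Proof.* Online, make the first location the root. Give a new location $z$ the least rank $k$ such that $d(z,N_{k+1})<2^{k+1}$. Then (H2) holds. By minimality, $d(z,N_j)\ge2^j$ for all $j\le k$ before the insertion, so (H1) is preserved.

If $X$ is known, start with $N_k=X$ for all $k$ such that $2^k$ is at most the minimum distance. The *weight* of $x\in N_k$ is the number of locations $z$ with $\mathrm{anc}_k(z)=x$. To obtain $N_{k+1}$, scan $N_k$ in order of nonincreasing weight. Keep a location if it is at distance at least $2^{k+1}$ from all those kept so far. Otherwise, give it one of them, at distance less than $2^{k+1}$, as its parent. Eventually only one location remains.

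The weight of $\mathrm{anc}_k(z)$ never decreases with $k$, and it at least doubles whenever this ancestor changes. So the ancestor changes at most $\log_2n$ times. If $z$ is unsheltered at level $k$, then (1) gives $\mathrm{anc}_{k-3}(z)\ne\mathrm{anc}_{k+1}(z)$. Each change accounts for at most four such levels. ∎

## 3 A Pseudo-Reduction to Single-Location Instances

The algorithm has two layers. The upper layer, described in Section 4, issues *transfers*. A transfer from $x$ to $y$ at time $t$ creates two *twin* virtual requests, a negative one at $x$ and a positive one at $y$. Both have the delay function $\tau(t,\cdot)$. The length of the transfer is $d(x,y)$.

The *virtual instance* $\mathcal I_x$ consists of all actual and virtual requests at $x$. We will ensure that it is *balanced*, meaning that it has equally many requests of each sign. Let $\mathsf{OPT}_x$ be its optimal cost, and let $T$ be the total length of all transfers. This section describes the lower layer and proves the following.

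**Lemma 3.1 (Reduction to Single Location).** *If every $\mathcal I_x$ is balanced, then $\mathsf{ALG}\le T+2c\sum_x\mathsf{OPT}_x$, for an absolute constant $c$.*

### 3.1 Single-Location Algorithms

We use the single-location case of [5, Theorem 1.1], whose algorithm is given in Section 4 of that paper.

**Theorem 3.2 ([5]).** *Suppose that an even number of unsigned requests arrive at distinct times at one location, with unbounded noncrossing delays. There is a deterministic non-clairvoyant algorithm that matches all of them at cost at most $c$ times the optimum, for an absolute constant $c$. It always matches the two latest pending requests.*

To add signs, we use the classical decomposition into alternating chains [1].

**Lemma 3.3.** *Balanced bipartite instances at one location, with unbounded noncrossing delays, have a deterministic non-clairvoyant $c$-competitive algorithm.*

*Proof.* Immediately match opposite requests that arrive at the same instant. By the triangle inequality, this does not increase the optimum. Number the remaining requests in order of arrival, and let $S_i$ be the sum of the first $i$ signs. Put request $i$ into the *chain* numbered $\max\{S_{i-1},S_i\}$.

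Within a chain, the signs alternate, the arrival times are distinct, and the number of requests is even. Run Theorem 3.2 on each chain. Repeatedly removing the two latest pending requests keeps the pending requests of a chain alternating, so every match joins opposite signs.

It remains to find an optimal solution that stays within chains. Among optimal solutions, take one that minimizes $\sum_{(i,j)}\sqrt{j-i}$, where the sum is over its pairs $i<j$. Suppose it contains pairs $(i_1,i_3)$ and $(i_2,i_4)$ with $i_1<i_2<i_3<i_4$.

- If $i_1,i_2$ have the same sign, replace the pairs by $(i_1,i_4),(i_2,i_3)$. By Lemma 2.2(2), the cost does not increase.
- Otherwise, replace them by $(i_1,i_2),(i_3,i_4)$. By monotonicity, the cost does not increase.

In both cases the sum of square roots strictly decreases, a contradiction. Hence, for every pair $(i,j)$, the requests between $i$ and $j$ are matched among themselves. It follows that $S_i=S_{j-1}$ and $S_{i-1}=S_j$, so $i$ and $j$ lie in the same chain. ∎

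For linear delays, $\tau(s,t)=|t-s|$, and it is optimal to match opposite requests as soon as possible. Our results for linear delays therefore do not depend on Theorem 3.2.

### 3.2 Virtual to Actual Matches

Run Lemma 3.3 on each $\mathcal I_x$. Form a graph whose edges join twins, and join requests that these algorithms match. Every actual request $p$ is eventually an end of a path whose edges alternate between local matches and twins. The path has an odd number of edges, and every edge joins opposite signs. So its other end is an actual request $q$ of the opposite sign. Our algorithm matches $p$ with $q$ at the time $t^*$ of the last local match on this path.

*Proof of Lemma 3.1.* The distance between $p$ and $q$ is at most the total length of the transfers on the path.

Now consider the intervals during which the requests on the path are pending in their virtual instances. Twins share a left endpoint, and locally matched requests share a right endpoint. These intervals therefore connect $a(p)$ to $t^*$. By the triangle inequality, $f_p(t^*)=\tau(a(p),t^*)$ is at most the total delay that the local algorithms pay on the path. The same holds for $q$. Summing over the paths and applying Lemma 3.3 gives the claim. ∎

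## 4 The Eviction Algorithm

We now describe the upper layer. It does not look at the matches made by the lower layer. Fix a hierarchy from Lemma 2.6. When the metric is revealed online, $N_k$ and shelter refer to the locations seen so far.

### 4.1 Tokens, Credit and Epochs

The algorithm keeps a multiset of *tokens*, which are signed space-time points, and a multiset $C$ of *credit arcs*. The rank of a space-time point is the rank of its location. Each arriving actual request creates a token with the same point and sign. We maintain the following identity of signed sums:

$$\text{actual requests that have arrived}=\partial C+\text{tokens}.\tag{2}$$

Let $W_k=2^{k+5}$ and $W_\infty=\infty$.

**Definition 4.1 (Epochs and targets).** Fix an integer level $k$. Let $t_0=0$, and let $t_{j+1}$ be the first time after $t_j$ with $\tau(t_j,t_{j+1})=W_k$. *Epoch $j$* of level $k$ is $[t_j,t_{j+1})$. It is *due* at the first time $t>t_{j+1}$ with $\tau(t_{j+1},t)=2W_k$. Its *targets* are the tokens of rank $k$ whose stamps lie in the epoch.

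### 4.2 Description of Algorithm and Price Function

When an epoch of level $k$ is due and has targets, the algorithm performs a *step of level $k$*. Simultaneous steps are performed in any order, after the arrivals at that instant. A step uses only points whose stamps are arrival times of actual requests seen so far.

**Definition 4.2 (Routes and plans).** A point is a *legal spot* for the step if it has rank $k'>k$ and age less than $2W_{k'}$.

A *route* is a directed walk, possibly empty, each arc of which is either *new* or the reversal of a credit arc. It starts at a positive token of rank $k$ or at a legal spot. It ends at a negative token of rank $k$ or at a legal spot. At least one of its two ends must be a target.

A *plan* is a collection of routes in which every target is an end of exactly one route, every other token is an end of at most one route, and every credit arc is reversed at most once. Its *price* is

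$$2\cdot(\text{length of its new arcs})-(\text{length of its reversed credit arcs}).$$

A target has age at most $3W_k<2W_{k+1}$. Joining each target to its parent, at the same stamp, is therefore a plan. Merging consecutive new arcs does not increase the price, and it leaves finitely many candidates. So a plan of minimum price exists.

**Algorithm description.** In each step, choose a plan of minimum price and do the following for each of its routes.

1. Add its new arcs to $C$, and delete from $C$ the credit arcs that it reverses.
2. Delete the rank-$k$ tokens at its ends. If one end is a legal spot, create a token there with the sign of the target at the other end.
3. If the route starts at location $x$ and ends at a location $y\ne x$, issue a transfer from $x$ to $y$.

A route from $u$ to $v$ adds $[u]-[v]$ to $\partial C$ and subtracts it from the tokens. Thus (2) is preserved.

**Observation 4.3.** *A token of finite rank $k$ always has age at most $3W_k$. A target of a level-$k$ step has age at least $2W_k$. There are at most $m$ targets at each level, and eventually all tokens are at the root.*

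*Proof.* A token of rank $k$ is created with age less than $2W_k$, so its epoch is not yet due. It is deleted at the latest when that epoch is due. The two bounds on the age follow from Definition 4.1, monotonicity and the triangle inequality. Finally, each token either comes from an arrival or replaces a single token of smaller rank. ∎

## 5 Algorithm Analysis

**Section overview.** Section 5.1 bounds the cost of the algorithm by the total price of its plans. Section 5.2 charges the price of one step to edges of the optimum. Section 5.3 counts how often an edge is charged.

**Notation.** Let $P$ be the total price of all executed plans, $A$ the total length of their new arcs, and $\Lambda$ the total length of their routes. At all times, $|C|\le A$.

### 5.1 Charging $\mathsf{ALG}$ to Prices

**Lemma 5.1.** $A\le P$ *and* $\Lambda\le2A$.

*Proof.* Let $A'$ be the total length of all reversed arcs. An arc is deleted only after it has been added, so $A'\le A$. Now $P=2A-A'$ and $\Lambda=A+A'$. ∎

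**Lemma 5.2.** *Every $\mathcal I_x$ is balanced. Moreover, $T\le\Lambda$ and*

$$\sum_x\mathsf{OPT}_x\le193\Lambda+A+\mathsf{OPT}.$$

*Proof.* A transfer is no longer than its route, so $T\le\Lambda$. For the rest, we construct a multiset $F$ of arcs, each within a single location, whose boundary is the signed sum of all actual and virtual requests.

Consider a route of length $\lambda$ from $(x,s)$ to $(y,s')$, executed at time $t$ in a step of level $k$.

- If $x=y$, put the arc $(x,s)\to(x,s')$ into $F$. Its length is at most $\lambda$.
- If $x\ne y$, put the arcs $(x,s)\to(x,t)$ and $(y,t)\to(y,s')$ into $F$. Both $x$ and $y$ lie in $N_k$, so $\lambda\ge2^k$ by (H1). One end of the route is a target and has age at most $3W_k\le96\lambda$. The other end then has age at most $97\lambda$. The two arcs have total length at most $193\lambda$.

In both cases, the boundary of the added arcs equals the boundary of the route plus the virtual requests that it creates. Sum over all routes and apply (2). The boundary so far is the sum of all actual and virtual requests, minus the final tokens.

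The final tokens are all at the root, and their signed sum is $\partial G-\partial C$. By Observation 2.3, they have a perfect matching of length at most $|G|+|C|\le\mathsf{OPT}+A$. Add its arcs to $F$.

Applying Observation 2.3 to $F$ at each location proves the lemma. ∎

Together with Lemma 3.1, these two lemmas give

$$\mathsf{ALG}=O(A+\mathsf{OPT})\qquad\text{and}\qquad A\le P.\tag{3}$$

### 5.2 Charging Prices to $\mathsf{OPT}$

The following lemma is the heart of the analysis. Its bound on the price does not involve the credit arcs. This is why mistakes at lower levels do not compound.

**Lemma 5.3 (Bounding One Step).** *Consider the step for epoch $j$ of level $k$. Its price is at most $3|E|$ for some $E\subseteq G$ in which every arc has the following properties.*

1. *It has an endpoint that is unsheltered at level $k$ and arrives in epoch $j-1$, $j$ or $j+1$.*
2. *Its positive endpoint is located within distance $\mathsf{OPT}+A$ of a location of rank $k$.*

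*Proof.* Form a directed multigraph from the arcs of $G$ and the reversals of the current credit arcs. Give each future request a vertex of its own. By (2), the boundary of this multigraph is the sum of the tokens and the future requests. Pair them by arc-disjoint walks, using Observation 2.3. A future request has degree one, so it can only be an end of a walk.

*Prefixes.* Let $u$ be a target. Follow its walk starting at $u$, going backwards if $u$ is negative. A vertex is *remote* if the $\tau$-distance between its stamp and that of $u$ is at least $W_k/2$. It is a *stop* if it is remote or its location is sheltered at level $k$. By (H1), $u$ itself is not a stop. The *prefix* of $u$ is the part of the walk up to the first stop, or the whole walk if there is no stop.

Let $E$ consist of the arcs of $G$ that lie on prefixes. Each such arc has an endpoint that is not a stop. That endpoint is unsheltered and not remote. By monotonicity, times separated by a full epoch are at $\tau$-distance at least $W_k$. This proves property 1. Property 2 holds because each walk has length at most $|G|+|C|\le\mathsf{OPT}+A$.

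The far end of the walk of $u$ is a stop unless it is a token of rank $k$. Indeed, $u$ has age at least $2W_k$, and therefore:

- a future request is remote;
- a token of smaller rank has age at most $3W_{k-1}=3W_k/2$, so it is remote;
- a token of larger rank is located in $N_{k+1}$, so it is sheltered.

*A candidate plan.* Consider a walk with at least one target among its ends. Suppose first that both ends are tokens of rank $k$, and that the prefixes of its targets cover the whole walk. Then we use the whole walk as a route, with its arcs from $G$ as the new arcs. Its price is at most twice the length of these arcs, all of which lie in $E$.

Otherwise, the prefixes on this walk are arc-disjoint and each ends at a stop. We turn each of them into a route. Take the prefix of $u$, and let $v$ be its last vertex. Write its length as $\lambda=g+h$, where $g$ is the length of its arcs from $G$ and $h$ is the length of its reversed credit arcs. We will connect it to a legal spot by one new arc of length at most $\lambda/2$.

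*Case 1: $v$ is remote.* Then $\lambda\ge W_k/2=2^{k+4}$. If $v$ is a future request, the last arc of the prefix belongs to $G$. In that case, discard this arc and let $v$ denote the preceding vertex, keeping the values of $\lambda$, $g$ and $h$.

Write $v=(z,s)$. Its age $\alpha$ satisfies $\alpha\le3W_k+\lambda\le7\lambda$. Let $k'$ be the least level above $k$ with $2W_{k'}>\alpha$. Then $(\mathrm{anc}_{k'}(z),s)$ is a legal spot, and by (1) its distance from $v$ is less than $2^{k'+1}$.

If $k'=k+1$, this distance is at most $\lambda/4$. If $k'>k+1$, then $\alpha\ge2W_{k'-1}=2^{k'+5}$, so the distance is at most $\alpha/16\le\lambda/2$.

*Case 2: $v=(z,s)$ is sheltered but not remote.* Choose $y\in N_{k+1}$ with $d(z,y)\le2^{k-2}$. The age of $v$ is less than $3W_k+W_k/2<2W_{k+1}$, so $(y,s)$ is a legal spot.

The location of $u$ has rank exactly $k$, so by (H1) it is at distance at least $2^k$ from $y$. Hence $\lambda\ge3\cdot2^{k-2}$ and $d(z,y)\le\lambda/3$.

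In both cases, the price of the resulting route is at most

$$2g-h+2\cdot\frac{\lambda}{2}=3g.$$

The routes we have built use disjoint parts of the walks, and each target is an end of exactly one of them. They form a plan of price at most $3|E|$. The plan chosen by the algorithm is no more expensive. ∎

### 5.3 Counting the Charges

We say that a step *charges* the arcs in its set $E$. An arc has two endpoints, so by property 1 it is charged by at most six steps of any one level. Consequently,

$$\text{each level contributes at most }18|e|\text{ to the price for each arc }e\in G\text{ that it charges.}\tag{4}$$

**Lemma 5.4.** *With either hierarchy, $A=O(\log\min\{m,\Delta\})\cdot\mathsf{OPT}$. With the hierarchy built from a known metric, also $A=O(\log n)\cdot\mathsf{OPT}$.*

*Proof.* Recall that $A\le P$. If $\mathsf{OPT}=0$, then (4) gives $A=0$. Assume now that $\mathsf{OPT}>0$.

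*The bound in $n$.* By property 1 and Lemma 2.6, an arc is charged at no more than $8\log_2n$ levels. Thus $P\le144\log_2n\cdot\mathsf{OPT}$.

*The bound in $\Delta$.* Steps occur only at levels that are ranks of locations. Thus $P\le18(\log_2\Delta+2)\,\mathsf{OPT}$.

*The bound in $m$.* Put $Z=\mathsf{OPT}+A$, and split the levels into three ranges.

- If $2^k\le\mathsf{OPT}/m$, compare each step with the plan that sends every target to its parent. Its price is less than $2^{k+2}$ per target. By Observation 4.3, all these levels together contribute at most $8\,\mathsf{OPT}$.
- At most $\log_2(2mZ/\mathsf{OPT})+1$ levels satisfy $\mathsf{OPT}/m<2^k\le2Z$. By (4), each contributes at most $18\,\mathsf{OPT}$.
- An arc is charged at no more than one level with $2^k>2Z$. Otherwise, property 2 would give two distinct locations within distance $2Z$ of each other, both with $2^{\text{rank}}>2Z$. This contradicts (H1). These levels contribute at most $18\,\mathsf{OPT}$ in total.

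Hence $y=Z/\mathsf{OPT}$ satisfies $y\le45+18\log_2(2my)$, which implies $y=O(\log m)$. ∎

Combining Lemma 5.4 with (3) bounds the competitive ratio. Both layers are deterministic. They use $\tau$ only at times that have already passed, and with the online hierarchy they use only locations that have already appeared. This completes the proof of Theorem 1.1.

## 6 Concluding Remarks and Open Problems

We have shown that an $O(\log n)$ ratio for bipartite matching with delays requires neither randomization nor advance knowledge of the delay functions. In terms of the aspect ratio, both the deterministic and the randomized ratio lie between $\Omega(\log\Delta/\log\log\Delta)$ and $O(\log\Delta)$.

Three questions remain. The first is the exact deterministic ratio in terms of $n$, for which we have only the lower bound of [3]. The second is whether $O(\log n)$ is achievable on a metric revealed online, where $n$ counts the distinct locations. We use advance knowledge only to compute the weights in Lemma 2.6, but changing ranks during the run would force additional evictions. The third is whether the factor $\log\log\Delta$ between our two theorems can be removed.

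## AI Usage

The results and the text of this paper were produced by an AI system. They have not been checked by a human referee.

## Appendix A: The Lower Bound

As in [3, 4], the input consists of phases with fewer and fewer requests and longer and longer waits. The geometry is different. We shift a box along one coordinate at a time, so that the optimum can pay for all the shifts at once. Signed measures on opposite faces of a box were used in a related way by Godefroy and Kalton [17].

*Proof of Theorem 1.2.* Put $L_j=r^j$. Let $X=\prod_{j=1}^r\{0,\dots,L_j+1\}$ with the $\ell_\infty$ metric, which has aspect ratio $r^r+1$. Let $B_0=\prod_{j=1}^r\{1,\dots,L_j\}$ and $V=|B_0|$. Choose independent uniform signs $\varepsilon_1,\dots,\varepsilon_r$, and set

$$B_j=B_0+(\varepsilon_1,\dots,\varepsilon_j,0,\dots,0).$$

Phase $j$ starts at time $s_j=\sum_{i=1}^{j-1}L_i$ and lasts for time $L_j$. At its start, a positive request arrives at each point of $B_j\setminus B_{j-1}$, and a negative request at each point of $B_{j-1}\setminus B_j$. There are $V/L_j$ requests of each sign.

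*The optimum.* Since $s_j\le2L_j/r$, arcs that connect every request to its own location at time 0 have total length at most

$$\sum_{j=1}^r\frac{2V}{L_j}\cdot\frac{2L_j}{r}=4V.$$

At time 0, the signed sum of the requests telescopes to $\mathbf 1_{B_r}-\mathbf 1_{B_0}$. This is the boundary of $V$ arcs of length 1. By Observation 2.3, $\mathsf{OPT}\le5V$ for every choice of signs.

*The algorithm.* Fix its random bits. Define

$$\varphi_j(x)=\varepsilon_j\left(x_j-\frac{L_j+1}{2}\right).$$

This function is 1-Lipschitz, and $|\varphi_j|\le L_j$ on $X$. Let $Y_j$ be the signed sum of $\varphi_j$ over the requests that are pending just before phase $j$ or arrive at its start.

The new requests contribute exactly $V$ to $Y_j$. The set of earlier pending requests is independent of $\varepsilon_j$, so its contribution has mean zero. Thus $\mathbb E[Y_j]=V$.

A pair matched during the phase contributes at most its distance to $Y_j$. A request that stays pending throughout the phase contributes at most $L_j$, which is its delay in that phase. So the algorithm pays at least $Y_j$ during phase $j$, and at least $rV$ in expectation overall.

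Hence, for some choice of signs, its expected cost is at least $\frac r5\,\mathsf{OPT}$. Replacing every request by many copies scales both bounds and so rules out an additive constant. ∎
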